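# One construction for the double density spectra of Hausdorff and regular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, van Mill, Soukup and Szentmiklóssy determined which sets of cardinals occur as the set of densities of the dense subspaces of a Hausdorff space, and which occur for a regular space. We give a short, self-contained proof of both characterizations. A single subspace of a product of two-point spaces replaces their two constructions, and one direct argument computes its spectrum.

## 1. Introduction

The *density* $d(X)$ of a space $X$ is the least cardinality of a dense subset. The *double density spectrum* of $X$ is
$$dd(X)=\{d(D): D\text{ is a dense subspace of }X\}.$$
Its least element is $d(X)$. A set of cardinals is *$\omega$-closed* if it contains the supremum of each of its nonempty countable subsets. A space is *ccc* if every disjoint family of nonempty open sets is countable. Regular spaces are assumed to be Hausdorff. No other separation axiom is assumed tacitly.

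The cardinal $\sup dd(X)$ was studied by Weston and Shilleto [7], Berner and Juhász [1], and Juhász and Shelah [5]. The spectrum itself was introduced in [4], whose main result is the following.

**Theorem** (Juhász, van Mill, Soukup, Szentmiklóssy [4]). *Let $S$ be a nonempty set of infinite cardinals, and let $\kappa=\min S$.*

1. *$S=dd(X)$ for some Hausdorff space $X$ if and only if $S$ is $\omega$-closed and $\sup S\le 2^{2^\kappa}$.*
2. *$S=dd(X)$ for some regular space $X$ if and only if $S$ is $\omega$-closed and $\sup S\le 2^\kappa$.*

*In both cases $X$ can be taken ccc and without isolated points. In case 2 it can be taken to be a dense subspace of the Cantor cube of weight $2^\kappa$, and so zero-dimensional.*

To my knowledge, the proof in [4] is the only one in the literature. The later papers [3] and [6] concern compact spaces and topological groups. The consistency results on compact spaces in [4] are separate from the Theorem and are not treated here.

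### What is new

The contribution of this paper is a simpler proof of the Theorem. The proof in [4] has three independent parts (Theorems 2.1–2.3 of the arXiv version): the $\omega$-closedness of $dd(X)$, a Hausdorff construction, and a regular construction. We simplify it in three ways.

* **There is no separate Hausdorff construction.** In [4], unions of cosets in a Cantor cube are given auxiliary topologies. Their nowhere dense sets define an ideal, which is used to refine the topology again. Here both examples are subspaces of a product, given by the same formula and verified by the same argument. To pass from the bound $2^\kappa$ to $2^{2^\kappa}$, we replace some discrete two-point factors by Sierpiński spaces. Any number of these can be used without raising the density. A label in one coordinate of each point keeps the subspace Hausdorff.

* **The spectrum is computed directly.** The regular case of [4] uses a reduction to $\log 2^\kappa=\kappa$, a minimal counterexample, and successive passages to smaller open sets. We instead exhibit, inside any dense set, a dense subset whose cardinality belongs to $S$.

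* **The proof of $\omega$-closedness has no case distinction.** It also needs neither the spectra of open subspaces nor a reduction to spaces without isolated points.

Several ideas are retained from [4]. Their regular example also overwrites blocks of coordinates in a small dense set by finitely supported functions, and it uses the fact that a basic open set sees only finitely many blocks. The use of the ccc to reduce to countably many cardinals is theirs, as is the gluing of dense sets along disjoint open sets.

We quote only the following classical fact.

**Fact** ([2, 2.3.15 and 2.3.18]). *For infinite $\kappa$, the Cantor cube of weight $2^\kappa$ has density at most $\kappa$ (Hewitt–Marczewski–Pondiczery) and is ccc.*

## 2. The conditions are necessary

The two bounds are classical. Let $D$ be dense in $X$, with $|D|=d(X)=\kappa$. If $X$ is Hausdorff, the map $x\mapsto\{U\cap D: U\text{ open},\ x\in U\}$ is injective, so $|X|\le 2^{2^\kappa}$. If $X$ is regular, the sets $\operatorname{int}\overline A$ with $A\subseteq D$ form a base, so every subspace has density at most $2^\kappa$.

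It remains to prove $\omega$-closedness.

**Lemma 1.** *If $X$ is Hausdorff and $\lambda_0<\lambda_1<\cdots$ are infinite members of $dd(X)$, then $\lambda=\sup_n\lambda_n$ belongs to $dd(X)$.*

*Proof.* Choose dense sets $D_n$ with $|D_n|=d(D_n)=\lambda_n$. For each $n\ge1$ there is a nonempty open set $H_n$ such that
$$d(D_n\cap V)>\lambda_{n-1}\quad\text{for every nonempty open }V\subseteq H_n.\tag{1}$$
Otherwise, a maximal disjoint family of nonempty open sets $V$ with $d(D_n\cap V)\le\lambda_{n-1}$ would have dense union. It has at most $|D_0|=\lambda_0$ members, so we would get $d(D_n)\le\lambda_0\cdot\lambda_{n-1}<\lambda_n$.

We recursively choose pairwise disjoint nonempty open sets $U_n\subseteq H_n$, for $n$ in an infinite set $M$. At each stage we have an open set $W$ that meets $H_m$ for infinitely many $m$. Initially $W=X$. Pick an unused $n$ with $W\cap H_n\ne\emptyset$. This set is infinite by (1), so it contains two disjoint nonempty open sets. Let $U$ be one of them. Then $U$ and $W\setminus\overline U$ are disjoint open sets, both meet $H_n$, and their union is dense in $W$. Hence one of the two meets $H_m$ for infinitely many $m$. Take it as the next $W$, and let $U_n$ be the intersection of the other with $H_n$.

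The set
$$D=\bigcup_{n\in M}(D_n\cap U_n)\ \cup\ \Bigl(D_0\setminus\bigcup_{n\in M}U_n\Bigr)$$
is dense in $X$, and $|D|\le\lambda$. For $n\in M$, the set $D\cap U_n=D_n\cap U_n$ is open in $D$, so $d(D)>\lambda_{n-1}$ by (1). Thus $d(D)=\lambda$. ∎

## 3. The construction

From now on, $S$ is $\omega$-closed, $\kappa=\min S$, and $\sup S\le 2^{2^\kappa}$. Note that $\sum_{\lambda\in S}\lambda=\sup S$.

### The product

Let $K$ be the Cantor cube of weight $2^\kappa$, so that $|K|=2^{2^\kappa}$. Give $B=\{0,1\}$

* the discrete topology if $\sup S\le 2^\kappa$;
* the Sierpiński topology $\{\emptyset,\{1\},B\}$ otherwise.

Put
$$P=\prod_{\xi<\kappa}K\ \times\ \prod_{\lambda\in S}B^\lambda .$$
In the first case, $P$ is a Cantor cube of weight $2^\kappa$. In the second, the points whose $B$-coordinates all equal $1$ form a dense copy of that cube. So in both cases the Fact shows that $P$ is ccc and $d(P)\le\kappa$. We now treat the two cases together.

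The displayed factors of $P$ are indexed by the disjoint union $\kappa\cup S$. Thus a point $x\in P$ has coordinates $x(\xi)\in K$ for $\xi<\kappa$ and $x(\lambda)\in B^\lambda$ for $\lambda\in S$. A *box* is a product $V=\prod_{i\in\kappa\cup S}V_i$ of nonempty open sets in which only finitely many $V_i$ differ from the whole factor. These finitely many indices form the *support* of $V$. The boxes are a base of $P$.

Let $\sigma_\lambda\subseteq B^\lambda$ be the set of functions that take the value $1$ only finitely often. It is dense in $B^\lambda$ and has cardinality $\lambda$. For $\lambda\in S$ and $A\subseteq P$ we have:
$$\text{if }|A|<\lambda\text{ and }x(\lambda)\in\sigma_\lambda\text{ for all }x\in A,\text{ then }A\text{ is nowhere dense in }P.\tag{2}$$
Indeed, there are infinitely many $\alpha<\lambda$ at which all the functions $x(\lambda)$, $x\in A$, vanish. Any nonempty basic open subset of $B^\lambda$ leaves some such $\alpha$ unrestricted. Requiring the value $1$ at $\alpha$ gives a nonempty open subset that contains none of these functions. So every box contains a box disjoint from $A$.

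### The subspace

Fix a dense subset $\{a_\xi:\xi<\kappa\}$ of $P$ with $a_\xi(\kappa)\in\sigma_\kappa$ for all $\xi$. To obtain one, multiply $\sigma_\kappa$ by a dense set of size at most $\kappa$ in the product of the remaining factors.

Let
$$T=\{(\xi,\lambda,s):\ \xi<\kappa,\ \lambda\in S,\ s\in\sigma_\lambda\}.$$
Since $|T|=\sup S\le|K|$ and $\kappa<|K|$, there is an injective labelling
$$c:T\to K\setminus\{a_\eta(\xi):\eta,\xi<\kappa\}.$$
For $t=(\xi,\lambda,s)\in T$, define $x_t\in P$ by changing two coordinates of $a_\xi$:
$$x_t(\xi)=c(t),\qquad x_t(\lambda)=s,\qquad x_t(i)=a_\xi(i)\ \text{ for }i\notin\{\xi,\lambda\}.\tag{3}$$
Our space is the subspace
$$X=\{x_t:t\in T\}\subseteq P.$$

Let $t=(\xi,\lambda,s)$ and $u\in T\setminus\{t\}$. Then $x_u(\xi)$ is either $c(u)$ or some $a_\eta(\xi)$, so it differs from $x_t(\xi)=c(t)$. Hence the points $x_t$ are distinct. Since the $\xi$-th factor $K$ is Hausdorff, this also shows that **$X$ is Hausdorff**.

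We say that $x_{(\xi,\lambda,s)}$ lies in the *column* $C_\xi$ and in the *row* $R_\lambda$. The columns partition $X$, and so do the rows. We have $|R_\lambda|=\kappa\cdot\lambda=\lambda$.

**Lemma 2.** *The following hold in $P$.*

* (a) *Every subset of $R_\lambda$ of size less than $\lambda$ is nowhere dense. So is every subset of $X$ of size less than $\kappa$.*
* (b) *Every column is nowhere dense.*
* (c) *Every row is dense.*

*Proof.* (a) Apply (2). We have $x(\lambda)\in\sigma_\lambda$ for $x\in R_\lambda$, and $x(\kappa)\in\sigma_\kappa$ for all $x\in X$.

(b) Choose $\eta<\kappa$ with $\eta\ne\xi$. All points of $C_\xi$ have the same $\eta$-th coordinate, and singletons are nowhere dense in $K$.

(c) Let $V$ be a box with support $\Phi$. By (2), any finite set of points $a_\xi$ is nowhere dense, so $a_\xi\in V$ for some $\xi\notin\Phi$. Choose $s\in\sigma_\lambda\cap V_\lambda$. Then $x_{(\xi,\lambda,s)}\in R_\lambda\cap V$ by (3). ∎

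In particular, $X$ is dense in $P$. So a subset of $X$ is dense in $X$ if and only if it is dense in $P$. By (a) and (c), each $R_\lambda$ is a dense subspace of $X$ of density $\lambda$. Therefore $S\subseteq dd(X)$.

## 4. No other density occurs

**Lemma 3.** *Every dense set $Y\subseteq X$ has a dense subset $Z$ with $|Z|\in S$.*

*Proof.* Closures and interiors are taken in $P$. We keep the part of $Y$ in countably many rows, together with countably many points from each column.

*Rows.* Put $G_\lambda=\operatorname{int}\overline{Y\cap R_\lambda}$. Take a maximal disjoint family of nonempty open sets, each contained in some $G_\lambda$. It is countable because $P$ is ccc. So there is a countable, possibly empty, set $L\subseteq\{\lambda\in S:G_\lambda\ne\emptyset\}$ such that $\bigcup_{\lambda\in L}G_\lambda$ is dense in $\bigcup_{\lambda\in S}G_\lambda$.

*Columns.* For $\xi<\kappa$, choose a countable set $F_\xi\subseteq Y\cap C_\xi$ as follows. If $Y\cap C_\xi$ meets only finitely many rows, take one point from each of them. Otherwise, take $\omega$ points from distinct rows. Either way,
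$$\text{any finite family of rows that covers }F_\xi\text{ also covers }Y\cap C_\xi.\tag{4}$$

Put
$$Z=\bigcup_{\lambda\in L}(Y\cap R_\lambda)\ \cup\ \bigcup_{\xi<\kappa}F_\xi .$$

To see that $Z$ is dense, let $V$ be a box with support $\Phi$. If $V$ meets some $G_\lambda$, then it meets one with $\lambda\in L$, and so it meets $Y\cap R_\lambda\subseteq Z$.

Otherwise, $Y\cap V\cap R_\lambda$ is nowhere dense for every $\lambda\in S$. Every column is nowhere dense too, while $Y\cap V$ is dense in $V$. Hence the finitely many rows and columns with index in $\Phi$ do not cover $Y\cap V$. Pick
$$y\in Y\cap V\cap C_\xi\cap R_\lambda\qquad\text{with }\xi,\lambda\notin\Phi.$$
By (4), there is $z\in F_\xi\cap R_\mu$ for some $\mu\notin\Phi$. By (3), both $y$ and $z$ agree with $a_\xi$ on $\Phi$. Since $y\in V$, also $z\in V$. Thus $Z$ is dense.

Finally, let $\nu=\sup(L\cup\{\kappa\})$. This belongs to $S$ because $S$ is $\omega$-closed. The definition of $Z$ gives $|Z|\le\nu$. Lemma 2(a) gives $|Z|\ge\kappa$, and also $|Y\cap R_\lambda|=\lambda$ for each $\lambda\in L$, since $G_\lambda\ne\emptyset$. Hence $|Z|=\nu\in S$. ∎

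**Proof of the Theorem.** Necessity was proved in Section 2. For sufficiency, take the Hausdorff space $X$ of Section 3, for which $S\subseteq dd(X)$. Given a dense $D\subseteq X$, choose a dense $Y\subseteq D$ with $|Y|=d(D)$, and let $Z\subseteq Y$ be given by Lemma 3. Then
$$d(D)\le|Z|\le|Y|=d(D),$$
so $d(D)\in S$. Hence $dd(X)=S$.

Being dense in $P$, the space $X$ is ccc, and by Lemma 2(a) it has no isolated points. If $\sup S\le2^\kappa$, then $P$ is the Cantor cube of weight $2^\kappa$, so its dense subspace $X$ is zero-dimensional and regular. ∎
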